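\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Equivalence of ensembles for Schmidt eigenvalues]{Equivalence of ensembles for Schmidt eigenvalues of a random pure state: a capacity criterion}
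\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Schmidt eigenvalues of a random pure state form a fixed trace Laguerre ensemble. For an arbitrary subset of the $N$ ordered eigenvalues we determine, up to $o(1)$, the total variation distance between its laws with and without the trace constraint. The distance is an explicit function of a capacity of the subset, for every $\beta>0$ and uniformly in the ratio of the two dimensions. In particular, the constraint cannot be detected from $o(N)$ consecutive eigenvalues or from $o(\log N)$ arbitrary ones, and both thresholds are sharp. For $\beta=2$ we also prove that the ratio of the correlation functions tends to one uniformly on the whole spectrum, edges included. The same results hold for the bounded trace ensemble.
\end{abstract}

\maketitle

\section{Introduction and main results}

The entanglement of a bipartite quantum system in a pure state is described by the spectrum of its reduced density matrix. If the state is uniformly distributed on the unit sphere of $\mathbb{C}^N\otimes\mathbb{C}^M$, $N\le M$, this matrix has the law of $XX^\dag/\operatorname{tr}XX^\dag$, where $X$ is an $N\times M$ matrix of independent standard complex Gaussians. Its eigenvalues, the Schmidt eigenvalues, therefore follow the Laguerre unitary ensemble (LUE) conditioned on its trace \cite{Page,ZS}. This paper determines how much of the spectrum one has to observe in order to notice the conditioning.

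We fix $\beta>0$ and allow any real $M>N-1$. Complex states correspond to $\beta=2$ and real states to $\beta=1$. On the set $0<x_1<\dots<x_N$ put
\[
T=\sum_{i=1}^Nx_i,\qquad \Delta(x)=\prod_{i<j}(x_j-x_i)^\beta\prod_{i=1}^Nx_i^{a-1},\qquad a=\tfrac\beta2(M-N+1)>0 .
\]
The Laguerre $\beta$-ensemble and its fixed trace and bounded trace versions are the probability measures
\begin{equation}\label{ensembles}
P\propto e^{-\beta MT/2}\Delta\,dx,\qquad P^\delta\propto\delta(T-N)\,\Delta\,dx,\qquad P^\theta\propto 1_{\{T\le N\}}\,\Delta\,dx .
\end{equation}
The Schmidt eigenvalues are the numbers $x_i/N$ under $P^\delta$. Throughout, $*$ stands for either $\delta$ or $\theta$.

Mehta \cite[Ch.~27]{Mehta} asked whether restricted trace ensembles have the same local statistics as unrestricted ones. G\"otze and Gordin \cite{GG} obtained the sine kernel in the bulk of the fixed trace GUE. The work closest to ours is that of Liu and Zhou \cite{LZ}. For $\beta=2$ and $M-N$ fixed, they showed that the correlation functions of $P^\delta$ and $P^\theta$ have the sine, Airy and Bessel limits of the LUE. Their convergence is locally uniform for $P^\delta$ in the bulk and at the hard edge, and weak in the other four cases. The largest eigenvalue is treated in \cite{Nechita}, and the smallest one in \cite{CLZ} (general $\beta$, integer $a$) and \cite{AV}. Related results for Gaussian and non-Hermitian ensembles are in \cite{LZ2,ACV}, and \cite{FN} contains recent exact formulas and further references. These limit theorems concern a bounded number of eigenvalues near one point of the spectrum.

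We compare the ensembles in total variation, on any set of eigenvalues. Let
\[
q=\min\{1,\sqrt{N/M}\},\qquad \x(y)=1+q^2+2qy,
\]
and define $y_i$ by $x_i=\x(y_i)$. In the variable $y$ the Marchenko--Pastur law is
\[
\rho(dy)=\frac{\sigma(dy)}{\x(y)},\qquad\text{where}\quad \sigma(dy)=\frac2\pi\sqrt{1-y^2}\,1_{[-1,1]}(y)\,dy .
\]
Let $-1=\gamma_0<\dots<\gamma_N=1$ be such that each cell $J_i=[\gamma_{i-1},\gamma_i]$ has $\rho(J_i)=1/N$. For $I\subset\{1,\dots,N\}$ put
\[
K_I=\bigcup_{i\in I}J_i,\qquad x_I=(x_i)_{i\in I},\qquad d^*(I)=\sup_A|P^*(x_I\in A)-P(x_I\in A)| .
\]
The capacity of a finite union $K\subset[-1,1]$ of closed intervals is
\begin{gather*}
\capa K=\inf\{Q(\varphi):\varphi\ge1\text{ a.e. on }K\}\in[0,1],\\
Q(\varphi)=\int\varphi^2\,d\sigma+\frac14\iint\Big(\frac{\varphi(y)-\varphi(t)}{y-t}\Big)^2\sigma(dy)\sigma(dt).
\end{gather*}
Finally, let $\Phi(\kappa)$ be the total variation distance between the Gaussian laws $\mathcal N(0,1)$ and $\mathcal N(0,1-\kappa)$. It increases continuously and strictly from $\Phi(0)=0$ to $\Phi(1)=1$.

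\begin{theorem}\label{main}
For every $\beta>0$ and $*\in\{\delta,\theta\}$,
\[
\lim_{N\to\infty}\ \sup_{M>N-1}\ \max_{I\subset\{1,\dots,N\}}\big|d^*(I)-\Phi(\capa K_I)\big|=0 .
\]
In particular, $d^*(I)\to0$ if and only if $\capa K_I\to0$.
\end{theorem}

The function $\Phi$ is familiar from the theorem of Diaconis and Freedman \cite{DF} on $k$ out of $N$ independent variables conditioned on their sum, where its argument is $k/N$. For eigenvalues the proportion is replaced by a capacity, so the positions of the observed indices matter as well as their number.

\begin{corollary}\label{cor}
Let $\beta>0$, and let $M>N-1$ and $I$ depend on $N$ in any way.

(i) Consecutive eigenvalues: if $I$ consists of $k$ consecutive indices, then $d^*(I)\to0$ if and only if $k/N\to0$.

(ii) Extreme eigenvalues: if $I$ consists of the $k$ smallest or the $k$ largest indices, and $|K_I|$ is the length of $K_I$, then
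\[
d^*(I)=\Phi\big(1-(1-\tfrac12|K_I|)^2\big)+o(1).
\]

(iii) Scattered eigenvalues: if $I$ has $o(\log N)$ elements, then $d^*(I)\to0$. On the other hand, let $k/\log N\to\lambda\in(0,\infty)$ and $I=\{i_1,\dots,i_k\}$, where $\cos\frac{j\pi}{k+1}\in J_{i_j}$. Then
\[
d^*(I)\longrightarrow\Phi\Big(\frac{\lambda}{1+\lambda}\Big).
\]

(iv) Spectral windows: if $A_N$ are intervals with $|A_N\cap[-1,1]|\to0$, then the total variation distance between the laws of the point process $\{x_i:y_i\in A_N\}$ under $P^*$ and under $P$ tends to zero.
\end{corollary}

Part (iv) answers Mehta's question for the Laguerre ensembles on all microscopic and mesoscopic scales. Every local point process limit of $P$ is also a limit of $P^\delta$ and $P^\theta$. This covers the bulk limit of \cite{JV} and the edge limits of \cite{RRV,RR,LVX}. In the bulk, even weak convergence does not follow by simply dividing by the trace, because this division moves the eigenvalues by an amount comparable to their spacing.

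Total variation does not control correlation functions at individual points. For $\beta=2$ we prove a pointwise statement too. Let $R_n$ and $R_n^*$ be the $n$-point correlation functions of $P$ and $P^*$.

\begin{theorem}\label{ratio}
Let $\beta=2$, $n\ge1$ and $\eps_N\to0$. Then
\[
\lim_{N\to\infty}\frac{R_n^*(x_1,\dots,x_n)}{R_n(x_1,\dots,x_n)}=1,
\]
uniformly in $M>N-1$ and in distinct positive $x_j=\x(y_j)$ with $|y_j|\le1+\eps_N$.
\end{theorem}

The variable used in \cite{LZ} is $Mx/(4N)$. Together with the classical limits for the LUE, Theorem \ref{ratio} shows that all six limits in Theorems 1 and 2 of \cite{LZ} hold locally uniformly. It also allows $M-N$ to grow arbitrarily and the $n$ points to lie in different parts of the spectrum. We do not obtain a rate of convergence in either theorem.

The proof of Theorem \ref{main} occupies Sections \ref{s2}--\ref{s4}. Section \ref{s2} estimates positions and gaps of eigenvalues, and Section \ref{s3} constructs a test function from the equilibrium potential of $K_I$. In Section \ref{s4} we use it to split the normalized trace into a function of $x_I$, of variance $\capa K_I$, and a conditionally Gaussian remainder. Corollary \ref{cor} is proved in Section \ref{s5} and Theorem \ref{ratio} in Section \ref{s6}.

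\section{Proof of Theorem \ref{main}: estimates for the eigenvalues}\label{s2}

In Sections \ref{s2}--\ref{s4} the constants $C,c>0$ may depend on $\beta$, on a cutoff $\eps$ and on a moment order $p$, but not on $N$, $M$ or $I$. The constant $C_0$ is absolute, and $N$ is large. Expectations and the norms $\|\cdot\|_p$ refer to $P$. We write $\varphi[y,t]=(\varphi(y)-\varphi(t))/(y-t)$ and $\varphi[y,y]=\varphi'(y)$, and put
\[
N'=Mq^2\in(N-1,N],\qquad u_i=\log x_i,\qquad \xi=\sum_i\delta_{y_i}-N\rho .
\]
Note that $1-y^2\le\x(y)\le4$ on $[-1,1]$.

\subsection{The relation between $P$, $P^\delta$ and $P^\theta$}
Let
\[
D=\tfrac12\beta NM,\qquad Z=\sqrt D\,(T/N-1),\qquad\text{so that}\quad 2q\sqrt D=\sqrt{2\beta NN'} .
\]
Since $\Delta\,dx$ is homogeneous of degree $D$, the variable $DT/N$ has the Gamma law with parameter $D$ and is independent of $x/T$. Hence $Z$ has mean $0$ and variance $1$, and its density $\fp$ converges uniformly to the standard Gaussian density. If $x\sim P$ and $U$ is an independent uniform variable on $[0,1]$, then
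\begin{equation}\label{coupling}
Nx/T\sim P^\delta,\qquad U^{1/D}Nx/T\sim P^\theta .
\end{equation}
Moreover, $P^\delta$ is $P$ conditioned on $Z=0$, and $dP^\theta/dP\propto e^{\sqrt DZ}1_{\{Z\le0\}}$. For a proper subset $I$, let $\fp(z|x_I)$ be the conditional density of $Z$, obtained by integrating the density in \eqref{ensembles}. The density of the $P^*$-law of $x_I$ with respect to its $P$-law is then
\begin{equation}\label{LR}
\ell^\delta_I=\frac{\fp(0|x_I)}{\fp(0)},\qquad
\ell^\theta_I=\frac{\int_{-\infty}^0e^{\sqrt Dz}\,\fp(z|x_I)\,dz}{\int_{-\infty}^0e^{\sqrt Dz}\,\fp(z)\,dz}.
\end{equation}

For smooth $\varphi$ with $\varphi$ and $(\x\varphi)'$ bounded, put $\partial_\varphi=\sum_ix_i\varphi(y_i)\,\partial/\partial y_i$. Integration by parts, together with $(\x\varphi)[y,t]=\x(y)\varphi[y,t]+2q\varphi(t)$, gives the loop equation
\begin{equation}\label{ibp}
\E[\partial_\varphi F]=\E[\Lambda(\varphi)F],
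\end{equation}
where
\begin{equation}\label{Lambda}
\Lambda(\varphi)=\beta N'\sum_i(q+2y_i)\varphi(y_i)-\frac\beta2\sum_{i,j}x_i\varphi[y_i,y_j]+\Big(\frac\beta2-1\Big)\sum_ix_i\varphi'(y_i).
\end{equation}
Here $F$ is any smooth function, not necessarily symmetric, such that $F$ and the $x_i\,\partial F/\partial x_i$ are bounded by a polynomial in $T$ and the $|u_i|$. There are no boundary terms because $\beta>0$ and $a>0$. In particular $\E\Lambda(\varphi)=0$. Since $\Lambda(1)=2q\sqrt DZ$, we also get
\begin{equation}\label{covu}
\Cov(u_i,Z)=D^{-1/2}.
\end{equation}

\subsection{Estimate of the Stieltjes transform}
For $z=E+ib$ with $b>0$, write $z=\frac12(\zeta+\zeta^{-1})$ with $|\zeta|>1$, and let
\[
s(z)=\frac1N\sum_i\frac1{y_i-z},\qquad m(z)=\int\frac{\rho(dy)}{y-z}=-\frac2{q+\zeta}.
\]
The next lemma follows the method of Bourgade, Mody and Pain \cite{BMP}. We give the proof because we need uniformity in $M$.

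\begin{lemma}\label{local}
For $\eps>0$, $p\ge1$, $|E|\le1-\eps$ and $b>0$,
\[
\|s(z)-m(z)\|_p\le\frac{C}{Nb(1+b)} .
\]
\end{lemma}

\begin{proof}
We may assume that $p$ is an integer. Put
\[
\Pi=\x(z)s^2+4(q+z)s+4=(q+\zeta)(s-m)\big((q+\zeta^{-1})s+2\big).
\]
For $\varphi(y)=1/(y-z)$, using that $q=1$ if $N'\ne N$, formula \eqref{Lambda} becomes
\[
\Lambda(\varphi)=\frac{\beta N^2}2\,\Pi-\beta(N-N')\sum_i\frac{x_i-1}{y_i-z}-\Big(\frac\beta2-1\Big)\sum_i\frac{x_i}{(y_i-z)^2}.
\]
With $B=(1+|s|+T/N)/(Nb)$ we have
\[
\Big|\Pi-\frac{2\Lambda(\varphi)}{\beta N^2}\Big|\le CB,\qquad |\partial_\varphi\Pi|+|\partial_\varphi\overline\Pi|\le CN^2B^2 .
\]
For $b\le2$ this follows from $x_i\le C(1+|y_i-z|)$, $\sum_i|y_i-z|^{-2}=N\Im s/b$ and $|d\Pi/ds|\le C(1+|s|)$. For $b\ge2$ it follows from $|y_i-z|\ge b$ and $|d\Pi/ds|\le Cb$. Now \eqref{ibp} with $F=\Pi^{p-1}\overline\Pi^{\,p}$ gives
\[
\E|\Pi|^{2p}\le C\,\E\big[B|\Pi|^{2p-1}+B^2|\Pi|^{2p-2}\big].
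\]
Put $r=\|s-m\|_{2p}<\infty$. As $m$ and $\|T/N\|_{2p}$ are bounded, H\"older's inequality yields
\[
\|\Pi\|_{2p}\le C\|B\|_{2p}\le C\,\frac{1+r}{Nb}.
\]

If $b\le2$, then $\Im\zeta\ge c$ and $|\zeta|\le C$. The second root $-2/(q+\zeta^{-1})$ of $\Pi$ is therefore bounded, with imaginary part at most $-c$, while $\Im s>0$. Thus $|\Pi|\ge c|s-m|(1+|s-m|)$, and $\|\Pi\|_{2p}\ge cr(1+r)$. This gives $r\le C/(Nb)$.

If $b\ge2$, then $|s|\le1/2$ and $\Im\zeta\ge b$. Thus $|\Pi|\ge b|s-m|$ and $r\le1$, which gives $r\le C/(Nb^2)$.
\end{proof}

\subsection{Positions and gaps}
In the variables $u_i$ the density of $P$ is $e^{-\mathcal V}$ on a convex set, where, up to an affine function,
\[
\mathcal V(u)=\frac{\beta M}2\sum_ie^{u_i}-\beta\sum_{k<l}\log\sinh\frac{u_l-u_k}2 .
\]
This function is strictly convex for all $\beta>0$ and $a>0$, and
\begin{equation}\label{hess}
\langle v,\mathcal V''v\rangle\ge\beta\sum_{k<l}\frac{x_kx_l}{(x_l-x_k)^2}(v_l-v_k)^2 .
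\end{equation}
By Borell's lemma \cite{Borell}, every affine function $Y$ of $u$ satisfies
\begin{equation}\label{borell}
P(|Y|\le r)\ge\tfrac34\quad\Longrightarrow\quad\E\, e^{|Y|/(C_0r)}\le2 .
\end{equation}

\begin{lemma}\label{rigid}
Let $\eps>0$ and $p\ge1$.

(i) If $F\in C^1$ is supported in $[-1+\eps,1-\eps]$, then $\|\xi(F)\|_p\le C\log N\int|F'|$.

(ii) If $|\gamma_i|\le1-\eps$ and $d_i=u_i-\log\x(\gamma_i)$, then $\E\exp\big(cN|d_i|/(q\log N)\big)\le2$.

(iii) If $|\gamma_k|,|\gamma_l|\le1-\eps$ and $0<l-k\le\sqrt N$, then
\[
\E\,\frac{(x_l-x_k)^2}{x_kx_l}\le C(l-k)^2\,\frac{q^2(\log N)^{1/4}}{N^2}.
\]
\end{lemma}

\begin{proof}
Let $|E|\le1-\eps/2$. The integral of $\arctan N(y-E)$ against $\xi$ equals $N\int_{1/N}^\infty\Re(s-m)(E+ib)\,db$, so its $L^p$ norm is at most $C\log N$ by Lemma \ref{local}. This function differs from $\frac\pi2\operatorname{sgn}(y-E)$ by at most $C/(1+N|y-E|)$. For $1/N\le t\le1$, the number of $y_i$ within distance $t$ of $E$ is at most $2Nt\Im s(E+it)$, and so has $L^p$ norm at most $CNt$. The same bound holds for $N\rho$. Summing over dyadic $t$, we obtain
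\begin{equation}\label{count}
\|\xi((-\infty,E])\|_p\le C\log N .
\end{equation}
Integration by parts gives (i).

If $|y_i-\gamma_i|>t$ with $t\le\eps/2$, then $|\xi((-\infty,E])|\ge cNt$ for one of $E=\gamma_i\pm t$. Hence, for a large constant $C$,
\begin{equation}\label{loc}
P(|y_i-\gamma_i|>C\log N/N)\le\tfrac18 .
\end{equation}
Outside this event $|d_i|\le Cq\log N/N$, and \eqref{borell} gives (ii).

For (iii), let $t=(\log N)^{1/8}/N$. If no $y_j$ lies within distance $At$ of $E$, then
\[
\Im s(E+it)\le\frac2A\Im s(E+iAt).
\]
At both points $c\le\Im m\le C$. For a large fixed $A$, it follows that $|s-m|\ge c/2$ at one of them. By Lemma \ref{local} with $p=16$, this has probability at most $C(\log N)^{-2}$. Take a union bound over the $O(\log N)$ points of $t\mathbb Z$ within distance $O(\log N/N)$ of $\gamma_k$, and use \eqref{loc}. We find that, with probability at least $3/4$, both $x_k\ge c$ and $y_{k+1}-y_k\le(2A+2)t$. In that case $u_{k+1}-u_k\le Cqt$.

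By \eqref{borell} and convexity, $\E\exp\big(c(u_l-u_k)/((l-k)qt)\big)\le2$. Since $(l-k)qt\to0$ and $(x_l-x_k)^2/(x_kx_l)=4\sinh^2\frac{u_l-u_k}2$, assertion (iii) follows.
\end{proof}

Convexity is a standard tool for local statistics of log-gases, see \cite{BEY}. We need it in the following form. For $v\in\R^N$ let
\begin{equation}\label{Dv}
\cD(v)=\sum\frac{(v_l-v_k)^2}{(l-k)^2},
\end{equation}
where the sum runs over the pairs $(k,l)$ of Lemma \ref{rigid}(iii).

\begin{lemma}\label{BLlemma}
If a linear form $Y$ satisfies $Y(v)^2\le A\,\cD(v)$ for all $v\in\R^N$, then
\[
\Var Y(u)\le CA\,q^2N^{-2}(\log N)^{1/4}.
\]
\end{lemma}

\begin{proof}
By duality, $Y(v)=\sum F_{kl}(v_l-v_k)/(l-k)$ with deterministic coefficients satisfying $\sum F_{kl}^2\le A$. The Brascamp--Lieb inequality \cite[Theorem 4.1]{BL} states that $\Var Y(u)\le\E\sup_{v\ne0}Y(v)^2/\langle v,\mathcal V''v\rangle$. By \eqref{hess} and the Cauchy--Schwarz inequality, the supremum is at most
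\[
\sum\frac{F_{kl}^2}{(l-k)^2}\,\frac{(x_l-x_k)^2}{\beta x_kx_l}.
\]
Now apply Lemma \ref{rigid}(iii).
\end{proof}

\section{Proof of Theorem \ref{main}: estimates for the capacity}\label{s3}

\subsection{The equilibrium potential}
We collect some standard facts of potential theory. The functions with $Q(\varphi)<\infty$ form a Hilbert space, so the infimum defining $\capa K$ is attained at a unique function $e_K$. By truncation, $0\le e_K\le1$ and $e_K=1$ on $K$. Minimality gives
\begin{equation}\label{varineq}
Q(e_K,\chi)\ge0\qquad\text{whenever }\chi\ge0\text{ on }K .
\end{equation}
Taking $\chi=\pm(1-e_K)$, we get
\begin{equation}\label{capid}
\capa K=\int e_K\,d\sigma\ge\sigma(K),\qquad Q(1-e_K)=\int(1-e_K)\,d\sigma=1-\capa K .
\end{equation}
The capacity is monotone. It is subadditive because $Q(\max(\varphi,\chi))\le Q(\varphi)+Q(\chi)$.

Let $\cH h(y)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{h(t)}{y-t}\,dt$ be the Hilbert transform, and let $\cA h=(\cH h)'$. Thus $\cA=(-d^2/dy^2)^{1/2}$, with quadratic form $\langle h,\cA h\rangle=\frac1{2\pi}\iint_{\R^2} h[y,t]^2\,dy\,dt$. The function $\omega(y)=\sqrt{(1-y^2)_+}$ satisfies $\cA\omega=1$ on $(-1,1)$. For bounded $g$ we have the ground state representation
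\begin{equation}\label{gsr}
Q(g)=\frac2\pi\langle\omega g,\cA(\omega g)\rangle .
\end{equation}
To check it, mark values at $t$ by a tilde, and integrate
\[
(\omega g-\tilde\omega\tilde g)^2=\omega\tilde\omega(g-\tilde g)^2+(\omega-\tilde\omega)(\omega g^2-\tilde\omega\tilde g^2)
\]
against $(y-t)^{-2}$ over $|y-t|>r$. One may let $r\to0$, since the truncated singular integrals defining $\cA\omega$ are $O(1/\omega)$ on $(-1,1)$.

\begin{lemma}\label{caplemma}
For $|b|<1$ we have $\capa[b,1]=\capa[-1,-b]=1-(\frac{1+b}2)^2$. In particular, $\capa\{1-\eps\le|y|\le1\}\le2\eps$. Every interval of length $2r\le1$ has capacity at most $C_0/\log(1/r)$.
\end{lemma}

\begin{proof}
Let $g$ be bounded and vanish on $[b,1]$, and put $h=\omega g$. The function $h_b(y)=\sqrt{((y+1)(b-y))_+}$ satisfies $\cA h_b=1$ on $(-1,b)$. By \eqref{gsr},
\[
1-Q(1-g)=\frac2\pi\Big(2\int h-\langle h,\cA h\rangle\Big)=\frac2\pi\Big(\int h_b-\langle h-h_b,\cA(h-h_b)\rangle\Big).
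\]
The maximum is $(\frac{1+b}2)^2$, attained at $g=h_b/\omega$.

For the last assertion let
\begin{equation}\label{chir}
\chi_r(y)=\frac12\log\frac{1+y^2}{r^2+y^2},\qquad\text{so that}\quad \cA\chi_r=\frac r{r^2+y^2}-\frac1{1+y^2}.
\end{equation}
We have $0\le\chi_r\le\log(1/r)$, $\int\chi_r\le\pi$, and $\chi_r\ge\log(1/r)-\frac12\log2$ on $[-r,r]$. Every translate of $\chi_r$ therefore has $Q\le C_0\log(1/r)$, and a multiple of such a translate is the required test function.
\end{proof}

\subsection{A smooth test function}\label{construction}
Fix $\eps\in(0,\frac1{10})$, and put
\[
L=(\log N)^4,\qquad\eta=L/N,\qquad K=K_I,\qquad\kappa=\capa K .
\]
We enlarge $K$ to
\[
K^+=\{y\in[-1,1]:\dist(y,K)\le3\eta\ \text{ or }\ |y|\ge1-\eps\},\qquad\kappa^+=\capa K^+ .
\]
Let $\mathsf k$ be a fixed smooth even probability density supported in $[-1,1]$, and let $\mathsf k_\eta=\eta^{-1}\mathsf k(\cdot/\eta)$. Define
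\[
h_0=\omega\,(1-e_{K^+}),\qquad h=h_0*\mathsf k_\eta,\qquad g=h/\omega,\qquad f(y)=y-\cH h(y),
\]
where $h_0$ and $g$ are zero outside $(-1,1)$. Then $g$ is smooth, $0\le g\le C$, and
\begin{equation}\label{suppg}
\supp g\subset\{y:|y|\le1-\eps/2,\ \dist(y,K)\ge2\eta\}.
\end{equation}
Convolution preserves $\int h_0$ and does not increase $\langle h_0,\cA h_0\rangle$. Also $\int\omega\,\cA h=\int h$. Hence \eqref{capid} and \eqref{gsr} give
\begin{equation}\label{gid}
\int g\,d\sigma=1-\kappa^+,\qquad Q(g)\le1-\kappa^+,\qquad\int f'\,d\sigma=\kappa^+ .
\end{equation}

\begin{lemma}\label{nulemma}
The distribution $\nu=1-\cA h_0$ is a positive measure on $\R$ which vanishes on $(-1,1)\setminus K^+$, and $f'=\nu*\mathsf k_\eta\ge0$. Moreover, for $j=0,1,2$,
\[
\nu([-2,2])\le C_0,\qquad\sup_{E\in\R}\nu([E-\eta,E+\eta])\le\frac C{\log N},\qquad\int|g^{(j+1)}|\le\frac{C\log N}{\eta^j}.
\]
\end{lemma}

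\begin{proof}
For $\chi\in C_c^\infty(-1,1)$, \eqref{gsr} gives $\frac2\pi\langle\nu,\chi\rangle=Q(e_{K^+},\chi/\omega)$. By \eqref{varineq}, $\nu$ is a positive measure on $(-1,1)$, carried by $K^+$. On $\{|y|>1-\eps\}$ it has the positive density $1+\frac1\pi\int h_0(t)(y-t)^{-2}dt$.

Since $0\le h_0\le1$, we have $\langle\nu,\chi\rangle\le\int\chi+\int|\cA\chi|$. A fixed cutoff $\chi$ gives the first bound. The choice $\chi=\chi_\eta(\cdot-E)$ from \eqref{chir} gives the second.

The first bound and the formula for the density show that $\cA h_0=1-\nu$ is a signed measure of bounded total variation. Now $h'=-(\cA h_0)*\cH\mathsf k_\eta$, and $|(\cH\mathsf k_\eta)^{(j)}(y)|\le C\eta^{-j}/(\eta+|y|)$. Integration over $[-1,1]$ gives the third bound for $h$. It holds for $g$ by \eqref{suppg}.
\end{proof}

\subsection{Comparison of $K$ and $K^+$}
Let $\cB=\{i:|\gamma_i|\le1-2\eps\}$. At a fixed distance from $\pm1$, the cells have length between $c/N$ and $C/N$. For $i\in\cB$ put $\nu_i=\nu([\gamma_i-2\eta,\gamma_i+2\eta])/L$. Lemma \ref{nulemma} gives
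\begin{gather}
\nu_i\le\frac C{L\log N},\qquad\sum_{i\in\cB}\nu_i\le C,\label{nui}\\
0\le f'\le CN\nu_i,\qquad|f''|\le CN\nu_i/\eta\qquad\text{on }[\gamma_i-\eta,\gamma_i+\eta].\label{fi}
\end{gather}
On all of $\R$ we have $f'\le C/\eta$ and $|f''|\le C/\eta^2$.

Let $\cB_+=\{i\in\cB:\nu_i>0\}$. If $i\in\cB_+$, then $\dist(\gamma_i,K)\le5\eta$, so we can choose an index $\tau(i)\in I$ with $|\tau(i)-i|\le CL$. The next lemma is what allows one observed eigenvalue to stand for its $O(L)$ neighbours.

\begin{lemma}\label{collapse}
For all $v\in\R^N$, with $\cD$ as in \eqref{Dv},
\[
\Big(\sum_{i\in\cB_+}\nu_i\,|v_i-v_{\tau(i)}|\Big)^2\le C\,\frac{\log L}{\log N}\,\cD(v).
\]
\end{lemma}

\begin{proof}
We first show that, for $i<j$,
\begin{equation}\label{sob}
(v_j-v_i)^2\le C_0\log(2(j-i))\sum_{i\le k<l\le j}\frac{(v_l-v_k)^2}{(l-k)^2}.
\end{equation}
Let $R$ be the largest integer with $2^{R+1}-2\le j-i$. Consider the integer intervals $A_r=i+[2^r-1,2^{r+1}-2]$ and $A_r'=j-[2^r-1,2^{r+1}-2]$, and the chain
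\[
\{i\}=A_0,\ A_1,\dots,A_R,\ A_R',\dots,A_0'=\{j\}.
\]
Two neighbours $A,A'$ in the chain have sizes comparable to the diameter of their union. By Jensen's inequality, the squared difference of the means of $v$ over $A$ and $A'$ is at most $C_0\sum(v_l-v_k)^2/(l-k)^2$, summed over $k\in A$, $l\in A'$, $k\ne l$. Each pair $(k,l)$ occurs a bounded number of times along the chain, so the Cauchy--Schwarz inequality gives \eqref{sob}.

Now cut $\cB$ into consecutive blocks of $\lceil L\rceil$ indices, the last one possibly shorter. For a block $A$ let $\nu_A=\sum_{i\in A}\nu_i$, and let $\cD_A$ be the part of $\cD(v)$ in which both indices are within $CL$ of $A$. By \eqref{sob}, the sum in the lemma is at most $C\sum_A\nu_A(\cD_A\log L)^{1/2}$. We have $\sum_A\cD_A\le C\cD(v)$, and $\sum_A\nu_A^2\le C/\log N$ by \eqref{nui}. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{lemma}\label{compare}
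As $N\to\infty$, we have $\kappa\le\kappa^+\le\kappa+6\eps+o(1)$.
\end{lemma}

\begin{proof}
The first inequality is monotonicity. Let $K_1=K\cup\{1-3\eps\le|y|\le1\}$ and $g_1=1-e_{K_1}$. Then $\capa K_1\le\kappa+6\eps$. By \eqref{gsr}, $Q(g_1,g)=\int g_1(1-f')\,d\sigma$. Using $Q(g_1-g)\ge0$ and \eqref{gid}, we get
\[
1-\capa K_1=2\int g_1\,d\sigma-Q(g_1)\le2\int g_1f'\,d\sigma+1-\kappa^+ .
\]
It remains to show that $\int g_1f'\,d\sigma\to0$. Let $v_i$ be the Lebesgue average of $g_1$ over $J_i$. Then $v_i=0$ for $i\in I$, and Jensen's inequality gives $\cD(v)\le CQ(g_1)\le C$. The support of $g_1$ is covered by the cells with $i\in\cB$. Thus \eqref{fi} gives
\[
\int g_1f'\,d\sigma\le C\sum_{i\in\cB_+}\nu_i|v_i-v_{\tau(i)}|,
\]
which tends to zero by Lemma \ref{collapse}.
\end{proof}

\section{Proof of Theorem \ref{main}: the conditional law of the trace}\label{s4}

Fix arbitrary sequences $M=M_N>N-1$ and $I=I_N$. Put $\kappa=\capa K_I$ and $I'=I\cup\{1,\dots,\lceil1/\beta\rceil\}$.

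\subsection{A decomposition of the trace}

\begin{proposition}\label{decomp}
There are functions $g\in C_c^\infty(-1,1)$ and statistics $S=\sum_{i\in I}c_i(u_i-\E u_i)$, depending on $N$, with the following properties. Put
\[
W=\frac{\Lambda(g)}{N\sqrt{2\beta}},\qquad V=\frac{\partial_gZ}{N\sqrt{2\beta}} .
\]
Then, as $N\to\infty$,
\[
\|Z-W-S\|_2\to0,\qquad\|V-(1-\kappa)\|_2\to0,\qquad D^{-1/2}\sum_{i\in I}c_i-\kappa\to0,
\]
and the event $\mathcal G=\{y_i\notin\supp g\text{ for all }i\in I'\}$ has probability tending to one.
\end{proposition}

\begin{proof}
We first keep $\eps$ fixed and take $g,h,f$ from Section \ref{construction}. We write $X\approx Y$ if $\Var(X-Y)\to0$.

\emph{Step 1: linearization of the loop equation} (cf.\ \cite{Johansson}). Put $\psi=\x g$. After symmetrization, the kernel of the double sum in \eqref{Lambda} is $\Xi(y,t)=\psi[y,t]-q(g(y)+g(t))$. On $(-1,1)$ the formula for $m$ gives $\mathrm{p.v.}\!\int\rho(dt)/(y-t)=2(q+y)/\x(y)$. Hence, for all real $y$,
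\[
\int\Xi(y,t)\,\rho(dt)=(q+2y)g(y)-2\cH h(y)+\mathrm{const}.
\]
Since $\xi$ has total mass zero, we obtain, up to a deterministic constant,
\begin{equation}\label{linear}
\begin{split}
\Lambda(g)={}&2\beta N\,\xi(\cH h)-\beta(N-N')\,\xi((q+2y)g)\\
&+\Big(\frac\beta2-1\Big)\xi(\x g')-\frac\beta2\iint\psi[y,t]\,\xi(dy)\xi(dt).
\end{split}
\end{equation}
By Lemmas \ref{rigid}(i) and \ref{nulemma}, the second and third terms are $O(\eta^{-1}\log^2N)$ in $L^2$.

For the last term, let $\chi$ be an even smooth cutoff, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put
\[
\tilde\psi(E+ib)=\chi(b)\big(\psi(E)+ib\psi'(E)\big)-\tfrac12\chi(b/\eta)\,b^2\psi''(E).
\]
A direct computation gives
\[
|\bar\partial\tilde\psi|\le C\Big((|\psi|+|\psi'|)1_{\{1\le|b|\le2\}}+|b||\psi''|1_{\{\eta\le|b|\le2\}}+b^2|\psi'''|1_{\{|b|\le2\eta\}}\Big).
\]
By the Cauchy--Pompeiu formula $\psi(y)=\frac1\pi\int\bar\partial\tilde\psi(z)(y-z)^{-1}d^2z$,
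\[
\iint\psi[y,t]\,\xi(dy)\xi(dt)=-\frac{N^2}\pi\int\bar\partial\tilde\psi\,(s-m)^2\,d^2z .
\]
By Lemmas \ref{local} and \ref{nulemma}, the $L^2$ norm of this is at most $C\int|\bar\partial\tilde\psi|\,b^{-2}d^2z\le C\eta^{-1}\log^2N$. Since $N\eta=(\log N)^4$, it follows from \eqref{linear} that $W\approx\sqrt{2\beta}\,\xi(\cH h)$. Also $Z=\sqrt{2\beta N'/N}\sum_iy_i+\mathrm{const}$ and $\Var Z=1$. Therefore
\begin{equation}\label{step1}
Z-W\approx\sqrt{2\beta}\sum_{i=1}^Nf(y_i).
\end{equation}

\emph{Step 2: the bulk indices.} We have $y_i-\gamma_i=\x(\gamma_i)(e^{d_i}-1)/(2q)$. If $|\gamma_i|\le1-\eps/8$, Lemma \ref{rigid}(ii) gives
\[
\|y_i-\gamma_i\|_p\le\frac{C\log N}N,\qquad\Big\|y_i-\gamma_i-\frac{\x(\gamma_i)d_i}{2q}\Big\|_2\le\frac{C\log^2N}{N^2},
\]
and
\begin{equation}\label{tail}
P(|y_i-\gamma_i|>\eta)\le2e^{-c(\log N)^3}.
\end{equation}
For $i\in\cB$ put $w_i=\sqrt{2\beta}\,\x(\gamma_i)f'(\gamma_i)/(2q)$, so that $0\le w_i\le CN\nu_i/q$. We apply Taylor's formula, using \eqref{fi} when $|y_i-\gamma_i|\le\eta$ and the global bound on $f''$ otherwise. This yields
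\[
\big\|\sqrt{2\beta}\,(f(y_i)-f(\gamma_i))-w_id_i\big\|_2\le C\nu_i\,\frac{\log^2N}L+N^{-2}.
\]
By \eqref{nui}, these errors sum to $o(1)$. Furthermore, Lemmas \ref{BLlemma} and \ref{collapse} give
\[
\Var\sum_{i\in\cB_+}w_i(u_i-u_{\tau(i)})\le C\,\frac{\log L}{\log N}\,(\log N)^{1/4}\longrightarrow0 .
\]
Thus \eqref{step1} becomes
\begin{equation}\label{step2}
Z\approx W+S+S_e,
\end{equation}
where
\[
S=\sum_{i\in\cB_+}w_i(u_{\tau(i)}-\E u_{\tau(i)}),\qquad S_e=\sqrt{2\beta}\sum_{i\notin\cB}f(y_i).
\]
The statistic $S$ has the required form.

\emph{Step 3: the edge indices.} We have $V=\sqrt{N'/N}\,N^{-1}\sum_ix_ig(y_i)$. By Lemma \ref{rigid}(i) and \eqref{gid}, $\|V-(1-\kappa^+)\|_2\to0$. Hence \eqref{ibp} gives
\[
\Cov(W,Z)=\E V=1-\kappa^++o(1).
\]
By \eqref{covu}, \eqref{nui} and \eqref{fi},
\[
\Cov(S,Z)=D^{-1/2}\sum_{i\in I}c_i=\frac1{\sqrt{NN'}}\sum_{i\in\cB}\x(\gamma_i)f'(\gamma_i)=\sum_{i\in\cB}\int_{J_i}f'\,d\sigma+o(1).
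\]
The remaining cells lie in $\{|y|\ge1-3\eps\}$, where the density of $\sigma$ is at most $C_0\sqrt\eps$. Also $f'\ge0$ and $\int_{-1}^1f'\le C_0$. By \eqref{gid},
\begin{equation}\label{covS}
|\Cov(S,Z)-\kappa^+|\le C_0\sqrt\eps+o(1).
\end{equation}
Taking the covariance of \eqref{step2} with $Z$, we get $\Cov(S_e,Z)\le C_0\sqrt\eps+o(1)$.

Next, $\Cov(S_e,W)\ge0$ by \eqref{ibp}, because $g\ge0$ and $f'\ge0$. The density $\mathsf P$ of $P$ is a product of functions of one variable and of the totally positive kernels $(x_j-x_i)_+^\beta$. It therefore satisfies $\mathsf P(x\vee x')\mathsf P(x\wedge x')\ge\mathsf P(x)\mathsf P(x')$. For such densities, coordinatewise nondecreasing functions are positively correlated (the FKG inequality, see \cite{KR}). Thus $\Cov(S_e,S)\ge0$. Taking the covariance of \eqref{step2} with $S_e$, we obtain
\[
\Var S_e\le\Cov(S_e,Z)+o(1)(\Var S_e)^{1/2}.
\]
Hence $\Var S_e\le C_0\sqrt\eps+o(1)$. Since $Z$, $W$ and $S$ are centred,
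\begin{equation}\label{step3}
\|Z-W-S\|_2\le C_0\eps^{1/4}+o(1).
\end{equation}

\emph{Step 4: conclusion.} By \eqref{tail}, with probability tending to one, $|y_i-\gamma_i|\le\eta$ for all $i$ with $|\gamma_i|\le1-\eps/8$. Since the $y_i$ are ordered, all other indices then have $|y_i|>1-\eps/2$. These other indices include $1,\dots,\lceil1/\beta\rceil$. By \eqref{suppg}, $P(\mathcal G)\to1$.

Finally, let $\eps=\eps_N$ tend to zero sufficiently slowly. The proposition follows from \eqref{covS}, \eqref{step3}, the estimate for $V$ and Lemma \ref{compare}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}
By passing to subsequences, it suffices to assume that $\capa K_I$ converges, and to prove that $d^*(I)\to\Phi(\kappa)$, where $\kappa\in[0,1]$ now denotes the limit.

We use a conditional form of Stein's method; for its unconditional use in $\beta$-ensembles see \cite{LLW}. Let $G(x_{I'})$ be smooth, with compact support in the open set $\mathcal G$. Then $\partial_gG=0$ and $G\,\partial_gS=0$. By \eqref{ibp} with $F=Ge^{it(Z-S)}$, almost surely on $\mathcal G$,
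\[
\E[We^{it(Z-S)}\,|\,x_{I'}]=it\,\E[Ve^{it(Z-S)}\,|\,x_{I'}]\qquad(t\in\R).
\]
Put
\[
\phi(t)=\E[e^{it(Z-S)}\,|\,x_{I'}],\qquad r_N=\E\big[\,|Z-W-S|+|V-1+\kappa|\ \big|\,x_{I'}\big].
\]
On $\mathcal G$ we have $|\phi'(t)+(1-\kappa)t\phi(t)|\le(1+|t|)r_N$, and hence
\begin{equation}\label{cf}
|\phi(t)-e^{-(1-\kappa)t^2/2}|\le(|t|+t^2)\,r_N .
\end{equation}
By Proposition \ref{decomp}, $\E r_N\to0$ and $P(\mathcal G)\to1$. Since $\E e^{itZ}=\E[e^{itS}\phi(t)]$, it follows that $S$ converges in law to $\mathcal N(0,\kappa)$.

\emph{The case $\kappa=1$.} By \eqref{cf}, $Z-S\to0$ in probability. Multiplying $x$ by $\lambda>0$ adds $\log\lambda\sum c_i=(1+o(1))\sqrt D\log\lambda$ to $S$. In the coupling \eqref{coupling}, the value of $S$ at either constrained configuration is therefore $S(x)-Z+o(1)$, which tends to zero in probability. Under $P$ the limit law of $S$ is $\mathcal N(0,1)$. As $S$ is a function of $x_I$, we get $d^*(I)\to1$.

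\emph{The case $\kappa<1$.} By \eqref{cf}, $I'$ is a proper subset for large $N$. Given $x_{I'}$, the other eigenvalues have a log-concave density in the variables $x_j$. Indeed, the only factors that may fail to be log-concave are the $x_j^{a-1}$. With $k=\lceil1/\beta\rceil$ and $x>x_k$,
\[
\frac{d^2}{dx^2}\log\Big(x^{a-1}\prod_{i\le k}(x-x_i)^\beta\Big)\le\frac{1-a-\beta k}{x^2}\le0 .
\]
By Pr\'ekopa's theorem, $\fp(\cdot|x_{I'})$ is log-concave. Log-concave densities that converge in law to a continuous density converge uniformly \cite[Proposition 2]{CS}. So \eqref{cf} implies that
\[
\sup_{z\in\R}\Big|\fp(z|x_{I'})-\frac{e^{-(z-S)^2/(2(1-\kappa))}}{\sqrt{2\pi(1-\kappa)}}\Big|\longrightarrow0\qquad\text{in probability}.
\]
By \eqref{LR}, for both ensembles $\ell^*_{I'}-\Psi(S)\to0$ in probability, where
\[
\Psi(S)=(1-\kappa)^{-1/2}e^{-S^2/(2(1-\kappa))}.
\]
The function $t\mapsto\Psi(\sqrt\kappa\,t)$ is the density of $\mathcal N(0,1-\kappa)$ with respect to $\mathcal N(0,1)$. Since $\Psi$ is bounded and continuous,
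\[
\E\Psi(S)\to1,\qquad\tfrac12\E|\Psi(S)-1|\to\Phi(\kappa),\qquad\E(\Psi(S)-\ell^*_{I'})_+\to0 .
\]
As $\E\ell^*_{I'}=1$, we conclude that $\|\ell^*_{I'}-\Psi(S)\|_1\to0$. Now $\ell^*_I=\E[\ell^*_{I'}|x_I]$ and $S$ depends only on $x_I$, so also $\|\ell^*_I-\Psi(S)\|_1\to0$. Hence $d^*(I)=\frac12\E|\ell^*_I-1|\to\Phi(\kappa)$.
\end{proof}

\section{Proof of Corollary \ref{cor}}\label{s5}

\begin{proof}
The density of $\rho$ lies between $\omega/(2\pi)$ and $2/(\pi\omega)$, for all $M$.

(i) The set $K_I$ is an interval with $\rho(K_I)=k/N$, so $k/N\to0$ if and only if $|K_I|\to0$. By Lemma \ref{caplemma} and \eqref{capid}, this holds if and only if $\capa K_I\to0$.

(ii) This follows from Theorem \ref{main} and the formula in Lemma \ref{caplemma}.

(iii) Every cell has length at most $C_0N^{-2/3}$, and hence capacity at most $C_0/\log N$. Subadditivity gives the first assertion.

For the second, recall that the Chebyshev polynomials satisfy $\cH(\omega U_n)=T_{n+1}$ on $(-1,1)$. By \eqref{gsr}, $Q(U_n,\chi)=(n+1)\int U_n\chi\,d\sigma$. So $Q$ has the Green function
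\[
G(\cos\vartheta,\cos\vartheta')=\sum_{n\ge0}\frac{U_n(\cos\vartheta)U_n(\cos\vartheta')}{n+1}
=\frac1{2\sin\vartheta\sin\vartheta'}\log\Big|\frac{\sin\frac{\vartheta+\vartheta'}2}{\sin\frac{\vartheta-\vartheta'}2}\Big| .
\]
That is, $Q(G\mu,\chi)=\int\chi\,d\mu$ whenever $d\mu/d\sigma$ is bounded. In particular $G\sigma=1$.

Put $\vartheta_j=j\pi/(k+1)$. In the variable $\vartheta$, the cell $J_{i_j}$ has length between $c/N$ and $Ck^2/N$. Let $\mu$ be the probability measure that gives this cell the mass $2\sin^2\vartheta_j/(k+1)$, spread uniformly in $\vartheta$. At a point of $J_{i_j}$, the contribution of that cell to $G\mu$ is
\[
\frac{\log N+O(\log k)}{k+1}=\frac1\lambda+o(1).
\]
Up to $o(1)$, the other cells contribute a Riemann sum of mesh $\pi/(k+1)$ for $G\sigma=1$, with the singular term omitted. After multiplication by $\sin\vartheta_j$, the integrand has total variation $O(\log k)$ outside the two mesh intervals adjacent to $\vartheta_j$. Its integral over those two intervals is $O(k^{-1}\log k)$. Therefore, uniformly in $j$,
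\[
G\mu=1+\frac1\lambda+o(1)+O\Big(\frac{\log k}{k\sin\vartheta_j}\Big)\qquad\text{on }J_{i_j}.
\]
It follows that $Q(G\mu)=\int G\mu\,d\mu\to1+1/\lambda$.

From $1=Q(G\mu,e_{K_I})^2\le Q(G\mu)\capa K_I$ we get $\liminf\capa K_I\ge\lambda/(1+\lambda)$. Conversely, for fixed $\eps$ the function $G\mu/(1+1/\lambda-o(1))$ is at least $1$ on $K_I\cap[-1+\eps,1-\eps]$. Subadditivity gives $\limsup\capa K_I\le\lambda/(1+\lambda)+2\eps$. Now let $\eps\to0$.

(iv) Fix a small $\eps>0$, and let $I$ be the set of indices with $|\gamma_i|\ge1-\eps$ or $\dist(\gamma_i,A_N)\le\eps$. By Lemma \ref{caplemma}, $\capa K_I\le C_0/\log(1/\eps)$ for large $N$. By \eqref{tail}, $\max_{i\notin I}|y_i-\gamma_i|\to0$ in $P$-probability. The same holds under $P^*$, since the coupling \eqref{coupling} moves these $y_i$ by $O(1/(q\sqrt D))=O(1/N)$ in probability.

Thus, under both measures, the point process agrees with the same function of $x_I$ with probability tending to one. The total variation distance in question is at most $d^*(I)+o(1)$. Apply Theorem \ref{main} and let $\eps\to0$.
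\end{proof}

\section{Proof of Theorem \ref{ratio}}\label{s6}

As in \cite{GG,LZ}, we recover the constrained correlation functions by Fourier inversion in the scale parameter. In place of asymptotic formulas for the Laguerre polynomials, we use only their recurrence relations.

Let $\beta=2$ and $\alpha=M-N>-1$, so that $D=NM$. Fix sequences of parameters $M$ and of points $x=(x_1,\dots,x_n)$ as in the theorem. It suffices to prove that the ratio tends to one along them. Put $X_j=Mx_j$.

Let $p_k$ be the orthonormal polynomials for the weight $X^\alpha e^{-X}$, with positive leading coefficients, and let $\varphi_k=X^{\alpha/2}e^{-X/2}p_k$. With $a_k=\sqrt{k(k+\alpha)}$, so that $a_N=\sqrt D$, we have \cite[Sect.~5.1]{Szego}
\begin{equation}\label{rec}
Xp_k=a_{k+1}p_{k+1}+(2k+\alpha+1)p_k+a_kp_{k-1},\qquad Xp_k'=kp_k+a_kp_{k-1}.
\end{equation}
Let $\boldsymbol\varphi_k=(\varphi_k(X_j))_{j=1}^n$ and $A=\sum_{k<N}\boldsymbol\varphi_k\boldsymbol\varphi_k^{\mathsf T}$. The determinantal formula for the LUE reads $R_n(x)=M^n\det A>0$. Define
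\[
F(\lambda)=\frac{\lambda^nR_n(\lambda x)}{R_n(x)},
\]
which extends analytically to $\Re\lambda>0$.

\begin{lemma}\label{complexbound}
For $\Re\lambda>0$,
\[
|F(\lambda)|\le|\lambda|^{n(\alpha+1)}\exp\Big(-(\Re\lambda-1)\sum_jX_j+6n\sqrt D\,|\log\lambda|\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{rec}, the vector $\mathbf p=(p_0,\dots,p_{N-1})^{\mathsf T}$ satisfies $X\mathbf p'=B\mathbf p$ for a constant bidiagonal matrix $B$ with $\|B\|\le N+a_N\le3\sqrt D$. Hence $\mathbf p(\lambda X)=\lambda^B\mathbf p(X)$. Let $O$ be a real $N\times n$ matrix whose columns are an orthonormal basis of the span of the vectors $\mathbf p(X_j)$. Then
\[
F(\lambda)=\lambda^{n(\alpha+1)}e^{-(\lambda-1)\sum_jX_j}\det\big(O^{\mathsf T}(\lambda^B)^{\mathsf T}\lambda^BO\big).
\]
The modulus of the determinant is at most $\|\lambda^B\|^{2n}\le e^{2n\|B\||\log\lambda|}$.
\end{proof}

The next lemma is an $n$-point form, with varying weights, of the Nevai condition \cite{NTZ}. Its proof is modelled on the right limit arguments of Breuer, Last and Simon \cite{BLS}.

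\begin{lemma}\label{nevai}
For every sequence of $n$-tuples of distinct positive points with $|y_j|\le1+o(1)$, we have $\boldsymbol\varphi_N^{\mathsf T}A^{-1}\boldsymbol\varphi_N\to0$.
\end{lemma}

\begin{proof}
Choose $\mathbf c\in\R^n$ such that the numbers $v_k=\mathbf c^{\mathsf T}\boldsymbol\varphi_k$ satisfy
\[
\sum_{k<N}v_k^2=\mathbf c^{\mathsf T}A\mathbf c=1,\qquad v_N^2=\boldsymbol\varphi_N^{\mathsf T}A^{-1}\boldsymbol\varphi_N .
\]
Let $\mathsf J$ be the Jacobi matrix in \eqref{rec}, and put $\tilde{\mathsf J}=(\mathsf J-M(1+q^2))/(2qM)$. Then $\prod_j(\tilde{\mathsf J}-y_j)v=0$. Since $qM=\sqrt{N'M}$, in the row $N+l$, with $l$ fixed, the diagonal entry of $\tilde{\mathsf J}$ tends to $0$ and the two off-diagonal entries tend to $1/2$. Near the index $N$, the sequence $v$ thus obeys a recurrence of order $2n$ with bounded coefficients, whose leading coefficient tends to $2^{-n}$. Hence $v_{N+l}$ is bounded for each fixed $l\in\mathbb Z$.

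Along any subsequence we can extract a further one with $v_{N+l}\to\bar v_l$ for all $l$, and $y_j\to\bar y_j\in[-1,1]$. The limit solves a recurrence with constant coefficients and characteristic equation
\[
\prod_j\Big(\frac{\zeta+\zeta^{-1}}2-\bar y_j\Big)=0 .
\]
All roots lie on the unit circle, so no nonzero solution tends to zero as $l\to-\infty$. But $\sum_{l<0}\bar v_l^2\le1$. Hence $\bar v=0$, and $v_N\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ratio}]
From \eqref{rec} we get $X\varphi_k'+\frac12\varphi_k=\frac12(a_k\varphi_{k-1}-a_{k+1}\varphi_{k+1})$. The derivative of $A$ under dilation is therefore a telescoping sum, a known property of the Laguerre kernel (cf.\ \cite{TW}). For real $\lambda>0$ it gives
\[
\frac{\lambda F'(\lambda)}{F(\lambda)}=-\sqrt D\;\boldsymbol\varphi_N^{\mathsf T}A^{-1}\boldsymbol\varphi_{N-1},
\]
where the right side is evaluated at the points $\lambda X_j$. A dilation by $\lambda=1+O(D^{-1/2})$ moves each $y_j$ by $O(1/N)$. Since $\boldsymbol\varphi_{N-1}^{\mathsf T}A^{-1}\boldsymbol\varphi_{N-1}\le1$, Lemma \ref{nevai} and the Cauchy--Schwarz inequality show that the right side is $o(\sqrt D)$, uniformly for such $\lambda$. Hence
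\begin{equation}\label{Fto1}
F(1+\zeta/\sqrt D)\longrightarrow1
\end{equation}
for every real $\zeta$.

We have $X_j-\alpha-1=N+N'-1+2qMy_j=O(\sqrt D)$ and $\alpha+1\le M=D/N$. By Lemma \ref{complexbound}, the left side of \eqref{Fto1} is therefore bounded for $\zeta$ in any compact subset of $\mathbb C$. By Vitali's theorem, \eqref{Fto1} holds for all complex $\zeta$.

Let $R_n(x|z)$ be the correlation function of $P$ conditioned on $Z=z$, and put
\[
r(z)=\fp(z)\,\frac{R_n(x|z)}{R_n(x)} .
\]
For large $N$ this is a continuous probability density. For real $\zeta>-\sqrt D$, tilting $P$ by $e^{-\zeta Z}$ amounts to dividing all eigenvalues by $1+\zeta/\sqrt D$. Thus
\begin{equation}\label{laplace}
\int e^{-\zeta z}r(z)\,dz=\E[e^{-\zeta Z}]\,F(1+\zeta/\sqrt D),
\end{equation}
and by analytic continuation this holds for $\Re\zeta>-\sqrt D$.

Take $\zeta=it$. By \eqref{Fto1}, the right side of \eqref{laplace} tends to $e^{-t^2/2}$. To dominate it, put $\lambda=1+it/\sqrt D$ and $\Upsilon=D\log(1+t^2/D)$. For $N\ge2n$,
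\[
|\E e^{-itZ}|=e^{-\Upsilon/2},\qquad|\lambda|^{n(\alpha+1)}\le e^{\Upsilon/4},\qquad\sqrt D\,|\log\lambda|\le\frac{\Upsilon}{2\sqrt D}+C_0\sqrt\Upsilon .
\]
By Lemma \ref{complexbound}, for large $N$ the modulus of \eqref{laplace} is at most $C_ne^{-\Upsilon/8}\le C_n(1+t^2/8)^{-1}$, where $C_n$ depends only on $n$. Fourier inversion and dominated convergence show that $r$, like $\fp$, converges uniformly to the standard Gaussian density. Finally, as in \eqref{LR},
\[
\frac{R_n^\delta(x)}{R_n(x)}=\frac{r(0)}{\fp(0)},\qquad
\frac{R_n^\theta(x)}{R_n(x)}=\frac{\int_{-\infty}^0e^{\sqrt Dz}\,r(z)\,dz}{\int_{-\infty}^0e^{\sqrt Dz}\,\fp(z)\,dz}.
\]
Both ratios tend to one.
\end{proof}

\end{document}
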